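\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}_0}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\re}{Re}

\title[Twisted property (T) from a spectral gap]{Twisted property (T) from a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Property (T), Kazhdan projection, non-unitary representation}

\begin{document}

\begin{abstract}
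We give a short proof of Gomez-Aparicio's theorem that a connected semisimple Lie group with property (T) and without compact factors has property (T) twisted by each of its irreducible finite-dimensional representations $\rho$. An elementary operator inequality transfers the spectral gap of a unitary representation $\pi$ to $\rho\otimes\pi$, and the twisted idempotent is then obtained from the convolution powers of one explicit measure. Neither decay of matrix coefficients nor $K$-types are used.
\end{abstract}

\maketitle

\section*{Introduction}

Property (T), introduced by Kazhdan \cite{Ka}, says that the unitary representations of $G$ without invariant vectors stay away from the trivial one. Akemann and Walter \cite{AW} showed that, for a locally compact group, it is detected by one element of $C^*(G)$: a projection which acts in every unitary representation as the projection onto the invariant vectors (see also \cite{Va}). Gomez-Aparicio \cite{Go} asked for such an element when the trivial representation is replaced by a finite-dimensional one, which need not be unitary.

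\begin{Def}[\cite{Go}]\label{def}
Let $(\rho,V)$ be an irreducible representation of a locally compact group $G$ on a finite-dimensional complex Hilbert space. Write $\A_G$ for the Banach algebra obtained by completing $C_c(G)$ in the norm
$$\|f\|_{\A_G}=\sup_{\pi\ \mathrm{unitary}}\|(\rho\otimes\pi)(f)\|.$$
The group $G$ has \emph{property (T) twisted by $\rho$} if some idempotent $p\in\A_G$ satisfies $\rho(p)=\Id_V$ and $(\rho\otimes\pi)(p)=0$ for every unitary $\pi$ without non-zero invariant vectors.
\end{Def}

Such an idempotent isolates $\rho$ among the representations $\rho\otimes\pi$. The purpose of this article is to give a simpler proof of the main theorem of \cite{Go}.

\begin{Theorem}[Gomez-Aparicio]\label{main}
Let $G$ be a connected semisimple real algebraic Lie group with finite centre, simply connected as an algebraic group. Assume that each simple factor has real rank at least $2$, or is locally isomorphic to $Sp(n,1)$ with $n\geq2$ or to $F_{4(-20)}$. Then $G$ has property (T) twisted by every irreducible finite-dimensional representation.
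\end{Theorem}

The proof in \cite{Go}, which is the only earlier one we know of, rests on the uniform decay of $K$-finite matrix coefficients \cite{Co}. It uses a sequence of functions whose supports go to infinity, and has to control their left and right $K$-types and the $K$-types of the vectors on which they act.

Our only input about the unitary representations of $G$ is ordinary property (T), which is a necessary condition (Remark \ref{converse}). Let $\g=\kk\oplus\pp$ be a Cartan decomposition. For a suitable inner product on $V$, the matrices $\rho(s)$ with $s\in\exp\pp$ are positive definite. We deduce that, for a compactly supported symmetric probability measure $\mu$ on $\exp\pp$,
$$\re\,(\rho\otimes\pi)(\mu)\ \leq\ \rho(\mu)\otimes1-1\otimes(1-\pi(\mu)),$$
where $\re T=\frac12(T+T^*)$. Thus a spectral gap for $\pi(\mu)$ pushes the left-hand side below the largest eigenvalue of $\rho(\mu)$, and this is enough to construct $p$. The argument makes no distinction between rank one and higher rank, or between simple groups and products.

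Several of the ideas used here come from elsewhere. The construction of Kazhdan projections from an averaging operator appears in \cite{Va} and is developed by Dru\c{t}u and Nowak \cite{DN} and de la Salle \cite{Sa}. The fact that $\pp$ acts by Hermitian operators in $\rho$ and by skew-Hermitian ones in $\pi$ is the basis of the cohomological computations of Matsushima and Murakami \cite{MM} and of Borel and Wallach \cite[Chapter II]{BW}. Fisher and Hitchman \cite{FH} use the method of \cite{MM} to prove that $H^1(G,\rho\otimes\pi)$ vanishes, which is a different strengthening of property (T). The passage from a bound on $\re T$ to a contraction is familiar from the theory of dissipative operators \cite{LP}. Formula \eqref{norm} below, and the use of Burnside's theorem to pass from one non-zero matrix to $\Id_V$, are taken from \cite{Go}. What we add is the inequality above and its application to $\A_G$.

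\section{Twisted property (T)}

\noindent{\bf Notation and conventions.}
In this section $G$ and $(\rho,V)$ are as in Definition \ref{def}. A change of inner product on $V$ replaces $\|\cdot\|_{\A_G}$ by an equivalent norm, so we are free to choose it.

All representations are strongly continuous. For a representation $\sigma$ and a compactly supported complex measure $\nu$, put $\sigma(\nu)=\int\sigma(g)\,d\nu(g)$. These measures form an algebra under convolution, $\sigma$ is multiplicative on it, and $C_c(G)$ is a two-sided ideal in it. Let $\U$ be the class of unitary representations of $G$ without non-zero invariant vectors, and put
$$N(\nu)=\sup_{\pi\in\U}\|(\rho\otimes\pi)(\nu)\|\ \leq\ \int\|\rho(g)\|\,d|\nu|(g).$$
This is a submultiplicative seminorm. Every unitary representation is the orthogonal sum of a multiple of the trivial representation and a member of $\U$, so
\begin{equation}\label{norm}
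\|f\|_{\A_G}=\max\big(\|\rho(f)\|,\,N(f)\big)\qquad(f\in C_c(G)).
\end{equation}

\medskip
\noindent{\bf A criterion.}
To construct the idempotent it suffices to find one measure.

\begin{Proposition}\label{criterion}
Suppose that $\nu$ is a compactly supported measure on $G$ such that $1$ is an eigenvalue of $\rho(\nu)$ and $N(\nu)<1$. Then $G$ has property (T) twisted by $\rho$.
\end{Proposition}

\begin{proof}
By Burnside's theorem \cite[Chapter XVII, \S3]{La}, $\rho(G)$ spans $\End(V)$. A linear form which vanishes on $\rho(C_c(G))$ vanishes on $\rho(G)$ by continuity, so $\rho(C_c(G))=\End(V)$.

Take a unit vector $v$ with $\rho(\nu)v=v$ and an orthonormal basis $e_1,\dots,e_m$ of $V$. Choose $f_j,h_j\in C_c(G)$ such that $\rho(h_j)x=\langle x,e_j\rangle v$ and $\rho(f_j)x=\langle x,v\rangle e_j$ for all $x\in V$, and put
$$p_n=\sum_{j=1}^m f_j*\nu^{*n}*h_j\ \in C_c(G).$$
Then
$$\rho(p_n)=\Id_V\qquad\text{and}\qquad N(p_n)\leq N(\nu)^n\sum_{j}N(f_j)N(h_j)\longrightarrow0.$$
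By \eqref{norm}, $(p_n)$ is a Cauchy sequence in $\A_G$. Its limit $p$ satisfies $\rho(p)=\Id_V$ and $(\rho\otimes\pi)(p)=0$ for $\pi\in\U$. It is idempotent because, again by \eqref{norm}, $\|p_n*p_n-p_n\|_{\A_G}\leq N(p_n)^2+N(p_n)\to0$.
\end{proof}

\begin{Remark}\label{converse}
Twisted property (T) implies property (T). Indeed, if $G$ does not have (T), some $\pi\in\U$ has a net of almost invariant unit vectors $\xi_i$. Testing on the vectors $x\otimes\xi_i$ gives $\|\rho(f)\|\leq\|(\rho\otimes\pi)(f)\|$ for $f\in C_c(G)$, hence for $f\in\A_G$, and $p$ cannot exist.
\end{Remark}

\section{The case of semisimple Lie groups}

We prove the following statement.

\begin{Theorem}\label{general}
Let $G\neq\{e\}$ be a connected semisimple Lie group with property (T) and without compact factors. Then $G$ has property (T) twisted by every irreducible finite-dimensional representation $(\rho,V)$.
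\end{Theorem}

It contains Theorem \ref{main}. Indeed, by the classical results of Kazhdan \cite{Ka} and Kostant \cite{Ko}, a connected semisimple Lie group with finite centre has property (T) when none of its simple factors is locally isomorphic to $SO(n,1)$ or $SU(n,1)$; see \cite[Section 3.5]{BHV}.

Let $G$ and $\rho$ be as in Theorem \ref{general}, and let $\g=\kk\oplus\pp$ be a Cartan decomposition of the Lie algebra of $G$. We use the standard inner product on $V$. Namely, $d\rho$ extends to $\g_\CC$, and the simply connected group with Lie algebra $\kk\oplus i\pp$ is compact by Weyl's theorem \cite[Chapters IV and VI]{Kn}, so it preserves an inner product on $V$. Then $d\rho(X)$ is Hermitian for $X\in\pp$, and therefore
\begin{equation}\label{positive}
\rho(s)\ \text{is Hermitian and positive definite for every }s\in\exp\pp.
\end{equation}

Fix a basis $X_1,\dots,X_d$ of $\pp$. Define a probability measure $\mu$ on $G$ by
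$$\int\varphi\,d\mu=\frac1{2d}\sum_{i=1}^d\int_{-1}^1\varphi(\exp tX_i)\,dt.$$
It is invariant under $s\mapsto s^{-1}$, and its support is the compact set $Q=\bigcup_i\exp([-1,1]X_i)$. The operator $\rho(\mu)$ is positive definite by \eqref{positive}. Let $\lambda$ be its largest eigenvalue. The main step is the following lemma.

\begin{Lemma}\label{key}
There is $\kappa>0$ such that $\re\,(\rho\otimes\pi)(\mu)\leq\lambda-\kappa$ for every $\pi\in\U$.
\end{Lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{general}]
Put $M=\max_{s\in Q}\|\rho(s)\|$ and $\tau=\kappa/(4M^2)$, and let
$$\nu=\delta_e+\tau(\mu-\lambda\delta_e).$$
Then $1$ is an eigenvalue of $\rho(\nu)$. For $\pi\in\U$, the operator $D=(\rho\otimes\pi)(\mu)-\lambda$ satisfies $\|D\|\leq2M$ and $\re D\leq-\kappa$. Hence, for every unit vector $x$,
$$\|(\rho\otimes\pi)(\nu)x\|^2=\|x+\tau Dx\|^2\leq1-2\tau\kappa+4\tau^2M^2=1-\tau\kappa.$$
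So $N(\nu)<1$, and Proposition \ref{criterion} applies.
\end{proof}

To prove Lemma \ref{key}, we begin with its untwisted case, which is a routine reformulation of property (T).

\begin{Lemma}\label{gap}
There is $\kappa>0$ such that $1-\pi(\mu)\geq\kappa$ for every $\pi\in\U$.
\end{Lemma}

\begin{proof}
We check first that $Q$ generates $G$. The subspace $\pp+[\pp,\pp]$ is an ideal of $\g$. Its orthogonal for the Killing form is an ideal contained in $\kk$, hence compact, hence zero. So $\g=\pp+[\pp,\pp]$. Let $L$ be the subgroup generated by $Q$. The span of the vectors $\Ad(l)X_i$, for $l\in L$ and $1\leq i\leq d$, contains $\pp$ and is stable under each $\mathrm{ad}\,X_i$, so it is $\g$. Thus $\g$ has a basis of vectors $Y$ with $\exp(\RR Y)\subset L$. By the inverse function theorem $L$ is open, so $L=G$.

By Baire's theorem, each compact subset of $G$ lies in a power of $Q$. Property (T) and the triangle inequality therefore give $\varepsilon>0$ such that
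$$\max_{s\in Q}\|\pi(s)\xi-\xi\|\geq\varepsilon$$
for every $\pi\in\U$ and every unit vector $\xi$.

Fix such $\pi$ and $\xi$. For some $i$, the even subadditive function $u(t)=\|\pi(\exp tX_i)\xi-\xi\|$ satisfies $u(t_0)\geq\varepsilon$ at a point $t_0\in[0,1]$. Integrating $\varepsilon\leq u(t)+u(t_0-t)$ over $t\in[0,1]$ gives $\int_{-1}^1u\geq\varepsilon/2$, so $\int_{-1}^1u^2\geq\varepsilon^2/8$ by the Cauchy--Schwarz inequality. Since $\mu$ is symmetric, $\pi(\mu)$ is self-adjoint and
\[
\langle(1-\pi(\mu))\xi,\xi\rangle=\frac12\int\|\pi(s)\xi-\xi\|^2\,d\mu(s)\geq\frac{\varepsilon^2}{32d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\pi\in\U$. For $s\in Q$, consider the self-adjoint operators
$$A_s=\tfrac12\big(\rho(s)+\rho(s^{-1})\big),\qquad B_s=\tfrac12\big(\pi(s)+\pi(s^{-1})\big).$$
We have $A_s\geq1$, by \eqref{positive} and because $t+t^{-1}\geq2$ for $t>0$. We have $B_s\leq1$, because $\pi(s)$ is unitary. Hence $(A_s-1)\otimes(1-B_s)\geq0$, that is,
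\begin{equation}\label{pointwise}
A_s\otimes B_s\ \leq\ A_s\otimes1-1\otimes(1-B_s).
\end{equation}
As $\rho(s)$ is Hermitian, $\re(\rho(s)\otimes\pi(s))=\rho(s)\otimes B_s$. As $\mu$ is symmetric and $B_{s^{-1}}=B_s$, it follows that
$$\re\,(\rho\otimes\pi)(\mu)=\int\rho(s)\otimes B_s\,d\mu(s)=\int A_s\otimes B_s\,d\mu(s).$$
The symmetry of $\mu$ also gives $\int A_s\,d\mu(s)=\rho(\mu)$ and $\int B_s\,d\mu(s)=\pi(\mu)$. Integrating \eqref{pointwise} and using Lemma \ref{gap}, we obtain
$$\re\,(\rho\otimes\pi)(\mu)\ \leq\ \rho(\mu)\otimes1-1\otimes(1-\pi(\mu))\ \leq\ \lambda-\kappa.$$
This proves Lemma \ref{key}, and with it Theorems \ref{general} and \ref{main}.
\end{proof}

\end{document}
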